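# Entropy production with multiple coupling at finite time-scale separation: sharp bounds arbitrarily far from detailed balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular motors, enzymes and particles switching among thermal baths are driven by processes with very different speeds. Their entropy production is commonly estimated by taking the fast variables to be stationary at each value of the slow ones. This gives a multi-reservoir formula plus the dissipation of the fast cycles, an estimate so far justified only asymptotically. Here we bound its relative error at any finite separation of time-scales. For a stationary jump process, the ratio of the true entropy production to the estimate is at least $(1+\delta)^{-2}$, and at most $(1-\beta)^{-1}$ when $\beta<1$. The numbers $\delta$ and $\beta$ compare the fast mixing time with the slow rates of escape and of net inflow. The bounds have no other dependence on the number of states or on the thermodynamic forces. The fast rates may depend on the slow state and break detailed balance by any amount. Both constants are optimal, and for $\beta\ge1$ the estimate can be too small by an arbitrary factor, however small $\delta$ is. The lower bound comes from an exact series with non-negative terms. Weaker bounds are derived for diffusive dynamics and for transients.

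## I. Models with fast and slow couplings

Living systems are usually driven by several processes at once. A motor steps along a filament while changing its chemical state, an enzyme diffuses while binding its substrate, and a molecule may react while moving among baths at different temperatures. When one process is much faster than the others, it is customary to eliminate it before computing the dissipation. We ask how large the resulting error can be.

We consider the model studied by Busiello, Gupta and Maritan [1]. A state $x=(i,\nu)$ has a slow index $i=1,\dots,N$ and a fast index $\nu=1,\dots,n$, with $N,n\ge2$. The states sharing the same $i$ form *block* $i$. Fast transitions, with rate $\phi_{xy}$ from $x$ to $y$, stay inside a block. Slow transitions, with rate $w_{xy}$, change the block. We allow them to change $\nu$ as well, a case left open in Ref. [1]. Writing probabilities as row vectors, the Master Equation is

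$$\dot p=p\,(\mathbf W+\boldsymbol\Phi),\tag{1}$$

where $\mathbf W$ and $\boldsymbol\Phi$ are the slow and fast generators.

We assume that every transition has a reverse one and that the network is irreducible. The fast generator $\boldsymbol\Phi_i$ of each block is also irreducible, with stationary distribution $\pi_i=(\pi_x)_{x\in i}$. Detailed balance is never assumed.

With $r=w+\phi$ and $k_B=1$, the entropy production of a positive distribution $u$ is [2]

$$\sigma[u]=\sum_{x,y}u_xr_{xy}\log\frac{u_xr_{xy}}{u_yr_{yx}},\tag{2}$$

where the sum runs over existing transitions. In the main text $p$ is the stationary distribution, and $\dot S=\sigma[p]$.

Time-scale separation keeps the block probabilities $p_i=\sum_{x\in i}p_x$ and replaces $p_x$ by $q_x=p_i\pi_x$. The resulting estimate is

$$\dot S_0=\sigma[q]=\underbrace{\sum_{i<j}s_{ij}}_{\dot S_{\rm SIA}}+\underbrace{\sum_ip_is_i}_{\dot S_{\rm fast}},\tag{3}$$

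with the non-negative contributions

$$s_{ij}=\sum_{x\in i,\,y\in j}(q_xw_{xy}-q_yw_{yx})\log\frac{q_xw_{xy}}{q_yw_{yx}},\qquad s_i=\sum_{x,y\in i}\pi_x\phi_{xy}\log\frac{\pi_x\phi_{xy}}{\pi_y\phi_{yx}}.\tag{4}$$

The first term of Eq. (3) is the *single index approximation* (SIA) of Ref. [1]. It has the form of the entropy production of a system attached to several reservoirs [3,4]. Reference [1] also treats $i$-independent fast rates of order $1/\epsilon$ that break detailed balance by a small amount $\xi$, and finds a correction of order $\xi^2/\epsilon$. Both results follow from formal expansions.

The dissipation lost under time-scale separation has been studied extensively [4–8]. In particular, Bo and Celani computed the limit $\epsilon\to0$ for general blocks of fast states [6,7]. At finite $\epsilon$, Esposito split $\dot S$ exactly into three non-negative parts [4]. The part carried by the lumped fluxes is a lower bound, but the other two require the true conditional probabilities $p_x/p_i$. Quantitative error estimates exist for the coarse-grained *distribution* [9]. Lower bounds on $\dot S$ can also be inferred from observed trajectories [10,11], although they may miss hidden cycles.

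These results do not say how accurate Eq. (3) is for a given system. An additive error $O(\epsilon)$ may exceed $\dot S$ itself near equilibrium, and its prefactor may be very large when the forces are strong. We are not aware of an earlier bound on the relative error that is uniform in the forces and in the size of the network.

## II. Outline

Our main result holds for every network described above:

$$\boxed{\;\frac{\dot S_0}{(1+\delta)^2}\;\le\;\dot S\;\le\;\frac{\dot S_0}{1-\beta}\;}\tag{5}$$

The lower bound is unconditional, and the upper bound requires $\beta<1$. Here $\delta$ is the slow escape rate multiplied by the fast mixing time. The number $\beta$ is built in the same way from the net rate at which slow transitions fill a state. Both are computed from the rates and the $p_i$, the same data that enter Eq. (3).

Section III A defines these parameters, and Sec. III B compares $\dot S$ with the entropy production of a trial distribution. In Sec. III C we cut the stationary trajectory into bursts of slow transitions. This gives an exact series for $\dot S$ and a local form of the lower bound. Section III D proves the upper bound and the uniform convergence of the series. Section III E replaces the true $p_i$ by those of the effective dynamics. Section III F turns the $\xi^2/\epsilon$ law into a non-asymptotic statement for state-dependent fast rates.

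The examples of Sec. IV show that the constants in Eq. (5) and the threshold $\beta=1$ cannot be improved. We conclude in Sec. V. The Appendix treats diffusive slow variables and relaxation.

## III. Entropy production in a discrete state space

### A. Time-scales of the fast dynamics

Let $k_i>0$ be any upper bound on the slow escape rates $\sum_yw_{xy}$ of the states in block $i$. The matrix

$$\mathbf R_i=k_i(k_i-\boldsymbol\Phi_i)^{-1}=\int_0^\infty dt\;k_ie^{-k_it}e^{t\boldsymbol\Phi_i}\tag{6}$$

propagates the fast dynamics over an exponential time of mean $1/k_i$. It is stochastic, has positive entries, and leaves $\pi_i$ invariant. We measure its distance from complete relaxation by

$$m_i=\min_{x,y\in i}\frac{R_{xy}}{\pi_y},\qquad M_i=\max_{x,y\in i}\frac{R_{xy}}{\pi_y}.\tag{7}$$

We set $m=\min_im_i$ and $M=\max_iM_i$. The mixing time $\tau_i$ and the parameter $\delta$ are defined by

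$$m_i=\frac1{1+k_i\tau_i},\qquad\delta=\max_ik_i\tau_i,\tag{8}$$

so that $m=1/(1+\delta)$. For $x\in i$ we write $k_x$, $m_x$, $\tau_x$ for the values of the block. The inflow parameter is

$$\beta=\max_xa_x\tau_x,\qquad a_x=\frac{(q\mathbf W)_x}{q_x}.\tag{9}$$

Since $\sum_xq_xa_x=0$, we have $\beta\ge0$.

Two standard estimates make these quantities explicit. First, suppose that $\phi_{xy}\ge\gamma\pi_y$ for all $x\ne y$ in block $i$, and let $\boldsymbol\Pi_i$ be the matrix whose rows all equal $\pi_i$. Then $\boldsymbol\Phi_i=\gamma(\boldsymbol\Pi_i-1)+\boldsymbol\Phi_i'$, where $\boldsymbol\Phi_i'$ is a generator preserving $\pi_i$. Hence $e^{t\boldsymbol\Phi_i}=(1-e^{-\gamma t})\boldsymbol\Pi_i+e^{-\gamma t}e^{t\boldsymbol\Phi_i'}$, and Eq. (6) gives

$$\tau_i\le\frac1\gamma,\qquad M_i\le\frac{\gamma+k_i/\pi_{\min}}{\gamma+k_i}.\tag{10}$$

If $\boldsymbol\Phi'_i=0$, the fast state is simply resampled at rate $\gamma$, and $\tau_i=1/\gamma$.

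Second, for an arbitrary block let $T_y$ be the time the fast dynamics takes to hit $y$. The strong Markov property gives $R_{xy}=\mathbb E_x[e^{-k_iT_y}]R_{yy}$. Averaging over $x$ with weights $\pi_x$ gives $\pi_y=\mathbb E_{\pi_i}[e^{-k_iT_y}]R_{yy}$. Taking the ratio and using Jensen's inequality,

$$e^{-\theta}\le m\le M\le e^{\theta},\qquad\theta=\max_i\Big(k_i\max_{x,y\in i}\mathbb E_xT_y\Big).\tag{11}$$

### B. Comparison with a trial distribution

Stationarity means that, for every function $g$,

$$\sum_{x,y}p_xr_{xy}(g_y-g_x)=0.\tag{12}$$

Let $u$ be any positive distribution and $f=p/u$. Choosing $g=\log f$, we may evaluate the forces on $u$ instead of $p$:

$$\dot S=\sum_{x,y}p_xr_{xy}F_{xy},\qquad F_{xy}=\log\frac{u_xr_{xy}}{u_yr_{yx}}.\tag{13}$$

Introduce $\chi(t)=t-1+e^{-t}\ge0$ and $h_x=\sum_yr_{xy}\chi(F_{xy})$. Then $\sum_xu_xh_x=\sigma[u]$, and

$$\dot S=\sum_xp_xh_x-\mathcal I,\qquad\mathcal I=\sum_{x,y}p_xr_{xy}\big(e^{-F_{xy}}-1\big).\tag{14}$$

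We have $p_xr_{xy}e^{-F_{xy}}=p_yr_{yx}f_x/f_y$. Exchanging $x$ and $y$ in this term and using Eq. (12),

$$\mathcal I=\sum_{x,y}p_xr_{xy}\Big(\frac{f_y}{f_x}-1\Big)\ge\sum_{x,y}p_xr_{xy}\log\frac{f_y}{f_x}=0.\tag{15}$$

Therefore

$$\dot S\le\Big(\max_x\frac{p_x}{u_x}\Big)\,\sigma[u].\tag{16}$$

The derivation is unchanged if several channels connect the same two states. The quantity $\mathcal I$ is the generalized Fisher information used in Ref. [9]. Equation (16) is related to the minimum entropy production principle [12] and to variational upper bounds for diffusions [13].

From now on $u=q$. Split $h=h^{\rm s}+h^{\rm f}$ into slow and fast transitions, so that $\sum_xq_xh^{\rm s}_x=\dot S_{\rm SIA}$ and $\sum_{x\in i}q_xh^{\rm f}_x=p_is_i$. Because $q\boldsymbol\Phi=0$, we have $\sum_y\phi_{xy}(e^{-F_{xy}}-1)=0$ for every $x$. Thus $\dot S=\Sigma_{\rm f}+\Sigma_{\rm s}$, with

$$\Sigma_{\rm f}=\sum_xp_xh_x^{\rm f},\qquad\Sigma_{\rm s}=\sum_{x,y}p_xw_{xy}F_{xy}=\sum_xp_xh_x^{\rm s}-\mathcal I.\tag{17}$$

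The term $\Sigma_{\rm f}$ is the housekeeping entropy production [3] of the fast process. The difficulty lies in bounding $\Sigma_{\rm s}$ from below, since the forces $F_{xy}$ have both signs and may be arbitrarily large.

### C. Bursts of slow transitions and the lower bound

Let slow transitions be attempted at rate $k_x$. An attempt is described by the stochastic matrix

$$P_{xy}=\frac{w_{xy}}{k_x}\quad(y\ne x),\qquad P_{xx}=1-\sum_y\frac{w_{xy}}{k_x}.$$

Define the attempt fluxes $\psi_x=k_xp_x$ and $\kappa_x=k_xq_x$, and let $\mathbf R$ be the block-diagonal matrix formed by the $\mathbf R_i$.

Stationarity reads $(\psi\mathbf P)_x=k_xp_x-(p\boldsymbol\Phi)_x$. This has two consequences: $\psi=\psi\mathbf P\mathbf R$, and $\psi\mathbf P$ has total mass $k_ip_i$ in block $i$. By Eq. (7),

$$m_x\le f_x\le M_x.\tag{18}$$

We now use the splitting construction of Nummelin and of Athreya and Ney [14,15]. In each block write

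$$\mathbf R_i=m_i\boldsymbol\Pi_i+\mathbf B_i.$$

The matrix $\mathbf B_i$ is non-negative, its rows sum to $1-m_i$, and $\pi_i\mathbf B_i=(1-m_i)\pi_i$. In words, the fast state is forgotten between two attempts with probability $m_i$. The dual matrix $B^\dagger_{xy}=\pi_yB_{yx}/\pi_x$ has the same three properties.

With $\lambda_x=m_x\kappa_x$, the equation $\psi=\psi\mathbf P\mathbf R$ becomes $\psi=\lambda+\psi\mathbf P\mathbf B$. The rows of $\mathbf P\mathbf B$ sum to at most $1-m<1$, so

$$\psi=\sum_{\ell\ge1}\lambda(\mathbf P\mathbf B)^{\ell-1}.\tag{19}$$

We call *burst* the sequence of attempts between two consecutive losses of memory. A burst $\omega=(x_1,y_1,\dots,x_\ell,y_\ell)$ of length $|\omega|=\ell$ has weight

$$Q(\omega)=\lambda_{x_1}P_{x_1y_1}B_{y_1x_2}P_{x_2y_2}\cdots B_{y_{\ell-1}x_\ell}P_{x_\ell y_\ell}\,m_{y_\ell}.\tag{20}$$

Let $Q^\dagger(\omega)$ be the same expression for the reversed sequence, with $\mathbf B^\dagger$ in place of $\mathbf B$. Setting $F_{xx}=0$, we have

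$$\kappa_xP_{xy}=e^{F_{xy}}\kappa_yP_{yx},\qquad\kappa_yB_{yx}=\kappa_xB^\dagger_{xy}.$$

Applying these two identities successively along the burst gives

$$Q(\omega)=e^{\Omega(\omega)}Q^\dagger(\omega),\qquad\Omega(\omega)=\sum_{l=1}^{\ell}F_{x_ly_l}.\tag{21}$$

The column vector $\mathbf m=(m_x)$ satisfies $\mathbf P\mathbf m=(1-\mathbf P\mathbf B)\mathbf 1$, and hence $\sum_{\ell\ge1}(\mathbf P\mathbf B)^{\ell-1}\mathbf P\mathbf m=\mathbf 1$. That is, the possible continuations of a burst have total weight one. The same holds with $\mathbf B^\dagger$. It follows that

$$\sum_\omega Q=\sum_\omega Q^\dagger=\sum_x\lambda_x,\qquad\text{so that}\qquad\sum_\omega Q\,(e^{-\Omega}-1)=0.$$

Next, sum the $l$-th term of $\Omega$ over all continuations and use Eq. (19):

$$\sum_\omega Q\,\Omega=\sum_{l\ge1}\sum_{x,y}\big[\lambda(\mathbf P\mathbf B)^{l-1}\big]_xP_{xy}F_{xy}=\sum_{x,y}\psi_xP_{xy}F_{xy}=\Sigma_{\rm s}.$$

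All these sums converge absolutely, because the weights decay geometrically with $\ell$ while $|\Omega|$ grows at most linearly. Adding the last two identities,

$$\Sigma_{\rm s}=\sum_\omega Q(\omega)\,\chi\big(\Omega(\omega)\big).\tag{22}$$

Inserting Eq. (19) in $\Sigma_{\rm f}$ as well, we obtain the exact series

$$\dot S=\sum_{\ell\ge1}\dot S^{(\ell)},\qquad\dot S^{(\ell)}=\sum_{|\omega|=\ell}Q\,\chi(\Omega)+\sum_x\big[\lambda(\mathbf P\mathbf B)^{\ell-1}\big]_x\frac{h_x^{\rm f}}{k_x}\;\ge0.\tag{23}$$

Each term depends only on the rates and on the $p_i$, and each partial sum is a lower bound on $\dot S$.

A burst of length one with $x\ne y$ has weight $m_xm_yq_xw_{xy}$. Pairing it with its reverse, and keeping only $\ell=1$, we find

$$\dot S\;\ge\;\sum_{i<j}m_im_j\,s_{ij}+\sum_im_i\,p_is_i\;\ge\;m^2\dot S_{\rm SIA}+m\,\dot S_{\rm fast}.\tag{24}$$

This proves the left side of Eq. (5). The bound is local: a poorly separated block weakens only its own terms, and blocks about which nothing is known can be dropped.

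Cutting a trajectory at renewal events is also the idea behind the snippets of Ref. [11]. There, the cuts are observed events that fix the microscopic state. Here they are created by the splitting, and no microscopic state needs to be observed.

### D. Inflow into rare states and the upper bound

Equations (16) and (18) already give $\dot S\le M\dot S_0$. However, $M$ is large when some fast states are very rare, even if slow transitions hardly ever populate them. The parameter $\beta$ avoids this loss.

By definition, $(\kappa\mathbf P)_x=\kappa_x(1+a_x/k_x)$. Since $\kappa\mathbf B=(1-m_i)\kappa$ in block $i$, and $(1-m_i)/k_i=m_i\tau_i$,

$$(\kappa\mathbf P\mathbf B)_x\le\big[1-m_x(1-\beta)\big]\kappa_x.\tag{25}$$

The same inequality holds with $\mathbf B^\dagger$.

Suppose $\beta<1$ and let $C=1/(1-\beta)$. Equation (25) says that $\lambda+C\kappa\mathbf P\mathbf B\le C\kappa$. By induction, every partial sum of Eq. (19) is at most $C\kappa$, so $f\le C$. From Eq. (17),

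$$\Sigma_{\rm s}\le\min(M,C)\,\dot S_{\rm SIA},\qquad\Sigma_{\rm f}\le\min(M,C)\,\dot S_{\rm fast}.\tag{26}$$

This proves the right side of Eq. (5). For $\beta\ge1$, Eq. (26) holds with $M$ alone.

The condition $\beta<1$ also makes the series (23) converge uniformly. Let $\zeta=1-m(1-\beta)=(\delta+\beta)/(1+\delta)$ and $G(t)=t\tanh(t/2)$. By Eq. (21),

$$Q\chi(\Omega)\le Q\chi(\Omega)+Q^\dagger\chi(-\Omega)=(Q+Q^\dagger)\,G(\Omega).$$

The function $\sqrt G$ is even and increasing for $t>0$, while $\sqrt{G(t)}/t$ decreases. Hence $\sqrt G$ is subadditive, and the Cauchy–Schwarz inequality gives $G(\Omega)\le\ell\sum_lG(F_{x_ly_l})$.

Fix $l$. By Eq. (25), the part of the burst before attempt $l$ has weight at most $\zeta^{l-1}\kappa_{x_l}$. The part after it has weight at most $(1-m)^{\ell-l}\le\zeta^{\ell-l}$. Moreover, $\sum_{x,y}q_xw_{xy}G(F_{xy})=\dot S_{\rm SIA}$. The same estimates apply to $Q^\dagger$, and the fast part of $\dot S^{(\ell)}$ is at most $\zeta^{\ell-1}\dot S_{\rm fast}$. Therefore

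$$0\le\dot S^{(\ell)}\le2\ell^2\,\zeta^{\ell-1}\,\dot S_0.\tag{27}$$

The number of terms needed for a prescribed relative accuracy thus depends only on $\delta$ and $\beta$.

### E. Probabilities from the effective dynamics

If the $p_i$ are not measured, they are replaced by the stationary solution $\tilde p_i$ of the effective Master Equation, whose rates are $\tilde w_{ij}=\sum_{x\in i,\,y\in j}\pi_xw_{xy}$. Let $\tilde S_0$ denote Eq. (3) evaluated on $\tilde p$.

The true $p_i$ are stationary for the rates $\sum_{x\in i,\,y\in j}f_x\pi_xw_{xy}$. By Eq. (18), these lie between $m\tilde w_{ij}$ and $M\tilde w_{ij}$. Stationary probabilities are normalized sums, over spanning trees, of products of $N-1$ rates [2]. As in Ref. [16], it follows that

$$\Lambda^{-1}\le p_i/\tilde p_i\le\Lambda,\qquad\Lambda=(M/m)^{N-1}.$$

Equation (16) with $u_x=\tilde p_i\pi_x$ now gives $\dot S\le M\Lambda\tilde S_0$.

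For the opposite direction, consider the network of blocks with one channel of rate $\pi_xw_{xy}$ for each slow transition. Its stationary distribution is $\tilde p$, and its entropy production functional is the SIA. Applying Eq. (16) to it, with trial distribution $p_i$, bounds the SIA part of $\tilde S_0$ by $\Lambda\dot S_{\rm SIA}$. The fast part is linear in $\tilde p$, so it is at most $\Lambda\dot S_{\rm fast}$. Together with Eq. (24),

$$\frac{m^2}{\Lambda}\,\tilde S_0\le\dot S\le M\Lambda\,\tilde S_0.\tag{28}$$

This version involves only the rates, at the price of a dependence on $N$.

### F. Broken detailed balance at finite separation

Set $\phi=\tilde\phi/\epsilon$, and write the fast currents as $\pi_x\tilde\phi_{xy}-\pi_y\tilde\phi_{yx}=\xi\,\tilde j_{xy}$. In terms of the logarithmic mean $\mathcal L(s,t)=(s-t)/\log(s/t)$, we have exactly

$$\dot S_{\rm fast}=\frac{\xi^2}{2\epsilon}\sum_ip_i\sum_{x,y\in i}\frac{\tilde j_{xy}^{\,2}}{\mathcal L(\pi_x\tilde\phi_{xy},\,\pi_y\tilde\phi_{yx})}.\tag{29}$$

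For $i$-independent rates and $\xi\to0$, this reduces to the correction found in Ref. [1].

The hitting times in Eq. (11) are proportional to $\epsilon$, so $\theta=\epsilon\tilde\theta$. Equations (24) and (26) then give, for all $\epsilon$ and $\xi$,

$$e^{-2\epsilon\tilde\theta}\big(\dot S_{\rm SIA}+\dot S_{\rm fast}\big)\le\dot S\le e^{\epsilon\tilde\theta}\big(\dot S_{\rm SIA}+\dot S_{\rm fast}\big).\tag{30}$$

The constant $\tilde\theta$ stays bounded if the slow rates do and the $\tilde{\boldsymbol\Phi}_i$ remain in a compact set of irreducible generators. In that case no further term mixing $\xi$ and $\epsilon$ can compete with the two displayed, however the two parameters tend to zero. This remains true when $\dot S$ itself vanishes in the limit.

More can be said in the setting where Ref. [1] derives its correction, namely $i$-independent fast rates and slow transitions that preserve $\nu$. There $\nu$ evolves autonomously and $h^{\rm f}$ depends only on $\nu$, so $\Sigma_{\rm f}=\dot S_{\rm fast}$ exactly. Hence

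$$m^2\dot S_{\rm SIA}\le\dot S-\dot S_{\rm fast}\le M\dot S_{\rm SIA}.$$

The slow contribution is resolved even when the fast one is much larger.

## IV. Examples

In all the examples slow transitions preserve $\nu$, so they belong to the class of Ref. [1]. We take $k_i=k$ for every block.

### A. Two-level system with switching baths

Let $i\in\{0,1\}$, with rates $w^\nu_{0\to1}=\Gamma c_\nu$ and $w^\nu_{1\to0}=\Gamma(1-c_\nu)$ in bath $\nu$. The bath is resampled from a distribution $\pi^\nu$ at rate $\gamma$, so $\dot S_{\rm fast}=0$. With $\bar c=\sum_\nu\pi^\nu c_\nu$, the stationary solution is

$$p_1^\nu=\pi^\nu\,\frac{\Gamma c_\nu+\gamma\bar c}{\Gamma+\gamma},\qquad p_1=\bar c.$$

Each slow current equals its SIA value, $\Gamma\pi^\nu(c_\nu-\bar c)$, multiplied by $\gamma/(\Gamma+\gamma)$. By Eq. (17),

$$\dot S=\frac{\dot S_0}{1+\Gamma/\gamma}.\tag{31}$$

At high temperatures $c_\nu\to1/2$, so we may take $k\to\Gamma/2$, and the ratio tends to $1/(1+2\delta)$. The first-order term $-2\delta$ of the lower bound is therefore attained even near equilibrium. The bound based on lumped fluxes is zero here, since no net current flows between the two levels.

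### B. Molecular motor on several tracks

Consider a motor hopping on a lattice, with total hopping rate at most $k$. Suppose that the transitions among tracks satisfy $\phi_{xy}\ge\gamma\pi_y$ with $\gamma=100k$, and that $\pi_y\ge0.1$ on every track. Equations (10), (24) and (26) give

$$0.98\,\dot S_0\le\dot S\le1.09\,\dot S_0.$$

This holds for any number of sites, and for all potentials, loads and chemical driving compatible with these conditions.

### C. A dominant transition with arbitrary fast dynamics

Suppose that a transition $x\to y$ has reverse rate $e^{-K}$, and that the network and its blocks remain irreducible when this reverse rate is set to zero. As $K\to\infty$, the distributions $p$ and $q$ have positive limits and all other forces stay bounded. Hence

$$\dot S=Kp_xr_{xy}+O(1),\qquad\dot S_0=Kq_xr_{xy}+O(1),\qquad\frac{\dot S}{\dot S_0}\to f_x.\tag{32}$$

Now fix *any* irreducible fast generator and two of its states, $\nu_0$ and $\mu_0$. Use this generator in three blocks, with slow rates

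$$w^\nu_{1\to2}=k-\eta,\qquad w^\nu_{2\to1}=\eta,\qquad w^\nu_{2\to3}=w^\nu_{3\to2}=\frac k2,\qquad w^{\nu_0}_{3\to1}=\frac k2,\qquad w^{\nu_0}_{1\to3}=\eta.$$

The only exception is $w^{\mu_0}_{2\to1}=e^{-K}$. Let $K\to\infty$ and then $\eta\to0$. In the limit, block 1 is entered only at $\nu_0$ and is left at rate $k$, so $p_1^{\mu}=p_1R_{\nu_0\mu}$. By Eq. (32),

$$\dot S/\dot S_0\to R_{\nu_0\mu_0}/\pi_{\mu_0}.$$

Thus, for every fast generator, the supremum of $\dot S/\dot S_0$ over slow dynamics with escape rates at most $k$ is exactly $M$. The infimum lies between $m^2$ and $m$. The worst relative deficit is therefore between $1-m$ and $2(1-m)$, which shows that $\tau_i$ is the relevant mixing time.

The coefficient of $\dot S_{\rm fast}$ in Eq. (24) is optimal too. Keep the same slow network without the exception. Let the fast dynamics of block 1 be a three-state ring with equal forward rates and backward rates $\eta$, $\eta$ and $e^{-K}$. In the limit the ring is rotation invariant, so every column of $R_{xy}/\pi_y$ attains the minimum $m_1$. A suitable $\nu_0$ then gives $\dot S/\dot S_{\rm fast}\to m_1$.

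### D. Resampled baths and optimality of the constants

Take $N=n$, with indices modulo $n$. Given a positive distribution $\rho_d$ and rates $v_{d,d'}$, set

$$w^\nu_{i\to j}=v_{i-\nu,\,j-\nu},\qquad\phi_i^{\nu\to\mu}=\gamma\rho_{i-\mu}.$$

Then $\dot S_{\rm fast}=0$, $\tau_i=1/\gamma$, and $\delta=k/\gamma$ can take any positive value. By translation symmetry $p_i=1/n$. The variable $d=i-\nu$ jumps with rates $v$ and is resampled from $\rho$, so its stationary distribution $\hat p$ solves

$$\Big(\gamma+\sum_{d'}v_{d,d'}\Big)\hat p_d=\gamma\rho_d+\sum_{d'}\hat p_{d'}v_{d',d}.\tag{33}$$

With $F_{dd'}=\log[\rho_dv_{d,d'}/(\rho_{d'}v_{d',d})]$, we have

$$\dot S=\sum_{d,d'}\hat p_dv_{d,d'}F_{dd'},\qquad\dot S_0=\sum_{d,d'}\rho_dv_{d,d'}F_{dd'}.$$

*Lower bound.* Let $n=3$, $\rho_2=e^{-K}$ and $\rho_1=\rho_3$. Choose $v_{1,2}=k$, $v_{2,3}=k-\eta$ and $v_{2,1}=v_{3,2}=\eta$. Jumps into state 2 have force $K+O(1)$, and jumps out of it have force $-K+O(1)$. Using Eq. (33) at $d=2$,

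$$\dot S=K\gamma\hat p_2+O(1),\qquad\dot S_0=K(k\rho_1+\eta\rho_3)+O(1).$$

Let $K\to\infty$ and then $\eta\to0$. Equation (33) gives $\hat p_1=m\rho_1$ and $\hat p_2=(1-m)\hat p_1$. Since $\gamma(1-m)=km$,

$$\dot S/\dot S_0\to m^2=(1+\delta)^{-2}.$$

*Upper bound.* Fix $\beta_0>0$ and set $\alpha=1+\beta_0\gamma/k$. Let $\rho_d\propto\alpha^{-d}$ for $d=1,\dots,n$, with $n\ge3$. Take a ring with forward rates $k-\eta$ and backward rates $\eta$, except for $v_{1,n}=e^{-K}$.

In the same double limit, $a_d=\beta_0\gamma$ for $d\ge2$ and $a_1<0$, so $\beta\to\beta_0$. As in Eq. (32), $\dot S/\dot S_0\to f_n$, where $f_d=\hat p_d/\rho_d$. Equation (33) gives $f_1\ge m$ and $f_d=m+(1-m)\alpha f_{d-1}$ for $d\ge2$. Since $(1-m)\alpha=1-m(1-\beta_0)$,

$$f_n\ge m\sum_{l=0}^{n-1}\big[1-m(1-\beta_0)\big]^l.$$

As $n\to\infty$, the right side tends to $1/(1-\beta_0)$ if $\beta_0<1$, and diverges if $\beta_0\ge1$.

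Both sides of Eq. (5) are therefore optimal at every $\delta$. The second construction also shows that fast, detailed balanced switching does not by itself make the SIA accurate. Slow transitions can feed a rare and strongly dissipative state faster than the fast process empties it.

## V. Conclusions

We have bounded the error made by separating time-scales in the stationary entropy production of a system with multiple coupling. The multi-reservoir formula plus the dissipation of the fast cycles, divided by $(1+\delta)^2$, is always a lower bound. Divided by $1-\beta$, it is an upper bound whenever $\beta<1$. The constants are optimal, and the series (23) supplies the corrections to all orders. The $\xi^2/\epsilon$ law of Ref. [1] follows with a uniform relative error, and extends to state-dependent fast rates and strong driving.

The two directions of error have different causes. An overestimate is limited by the separation of time-scales alone. An underestimate also depends on how the slow process populates rare fast states.

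Like the SIA, our bounds require knowledge of the rates involved, so they are not model-free estimators. Optimality is established for stationary jump processes, and we do not claim it for Eq. (28) or for the bounds below.

## Appendix: Diffusive dynamics and relaxation

Here $p(t)$ is a positive solution of Eq. (1) with time-independent rates, and $q(t)$ is built from its instantaneous slow marginal. The slow variable may be discrete, or a position $z$ on a ring. In the second case,

$$p\mathbf W=-\partial_zJ[p],\qquad J[p]=A^\nu p-\partial_z(D^\nu p),$$

with smooth coefficients and solutions, and $D^\nu>0$. Sums over $x$ then include an integral over $z$. The slow part of $\sigma[u]$ is $\sum_xJ[u]^2/(Du)$, and $h^{\rm s}=J[q]^2/(Dq^2)$.

Brackets denote averages over $q$. We generalize Eq. (9) to $a=(q\mathbf W-\partial_tq)/q$, which satisfies $\langle a\rangle=0$. We assume that $p(0)=q(0)$, that $\phi_{xy}\ge\gamma\pi_y$ within every block, and that $|a|\le b<\gamma$ for $0\le t\le T$.

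### 1. Bounds on the distribution

Substituting $p=fq$ in Eq. (1) gives

$$\partial_tf=af+\mathcal Gf,\qquad(\mathcal Gf)_x=\sum_y\frac{q_yr_{yx}}{q_x}(f_y-f_x).\tag{A1}$$

For a diffusion, the slow part of $\mathcal Gf$ is $\big[\partial_z(Dq\,\partial_zf)-J[q]\,\partial_zf\big]/q$.

The fast rates in $\mathcal G$ are at least $\gamma\pi_y$, and $\sum_y\pi_yf_y=1$ in each block. Hence $\mathcal Gf\le\gamma(1-f)$ at a global maximum of $f$, and the reverse inequality holds at a global minimum. The maximum principle yields

$$\frac\gamma{\gamma+b}\le f\le\frac\gamma{\gamma-b}.\tag{A2}$$

For any function $\varphi$ we have $\langle\mathcal G\varphi\rangle=-\sum_x\varphi_x(q\mathbf W)_x$. Combined with Eq. (A1), this gives

$$\frac d{dt}\langle\varphi(f)\rangle=\big\langle a\,[f\varphi'(f)-\varphi(f)]\big\rangle-\big\langle\mathcal G\varphi(f)-\varphi'(f)\,\mathcal Gf\big\rangle.\tag{A3}$$

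The last average is non-negative when $\varphi$ is convex. Choosing $\varphi=f\log f$, the relative entropy $H=\langle f\log f\rangle$ obeys

$$0\le H(T)\le\int_0^Tdt\,\langle af\rangle.\tag{A4}$$

Now choose $\varphi=g^2/2$, with $g=f-1$. The last average in Eq. (A3) is at least $\frac12\sum_{x,y}q_y\phi_{yx}(g_y-g_x)^2\ge\gamma\langle g^2\rangle$. Therefore

$$\tfrac12\tfrac d{dt}\langle g^2\rangle\le\langle ag\rangle-(\gamma-b/2)\langle g^2\rangle.$$

We integrate in time and use $\langle af\rangle=\langle ag\rangle$. The Cauchy–Schwarz inequality then gives

$$\int_0^Tdt\,\langle af\rangle\le\frac1{\gamma-b/2}\int_0^Tdt\,\langle a^2\rangle.\tag{A5}$$

### 2. Bounds on the entropy production

Without stationarity, the steps leading to Eq. (14) give

$$\sigma[p]=\langle fh\rangle-\sum_xf_x(q\mathbf W)_x-\sum_x\dot p_x\log f_x.$$

For a diffusion, the same identity follows from $J[p]=fJ[q]-Dq\,\partial_zf$ and an integration by parts.

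The ratio $\partial_tq/q$ depends only on the slow variable, so $\sum_xf_x\partial_tq_x=0$. The last two sums therefore equal $\langle af\rangle$ and $\dot H$, respectively. Using $h\ge0$, $\langle h\rangle=\dot S_0$, and Eqs. (A2), (A4) and (A5), we obtain

$$\frac\gamma{\gamma+b}\int_0^T\!dt\,\dot S_0-\frac2{\gamma-b/2}\int_0^T\!dt\,\langle a^2\rangle\;\le\;\int_0^T\!dt\,\sigma[p]\;\le\;\frac\gamma{\gamma-b}\int_0^T\!dt\,\dot S_0.\tag{A6}$$

In a stationary state all time derivatives vanish. The same steps then give Eq. (A6) without the integrals and without any initial condition. For a diffusion, $a$ contains two spatial derivatives of the slow marginal, so the hypothesis $|a|\le b$ has to be checked on that marginal.
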